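# Maximal residues of the loop amplituhedron are powers of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop amplituhedron has internal boundaries, so its canonical form has maximal residues other than $\pm1$. It has been suggested that these run over all the integers. We show that, for any multiplicity, helicity and loop order, every non-zero maximal residue is $\pm2^r$, and that every power of two occurs. More generally, every iterated boundary carries a single weight $2^r$, and its inequalities, orientation and exponent follow from linear algebra modulo 2. We also find internal boundaries already at one loop in every sector other than MHV and its conjugate, and NMHV residues equal to $2^L$ at $L$ loops. At four points and $L\ge2$, no maximal residue exceeds $2^{2L-3}$.

## 1 Introduction

Integrands of planar $\mathcal N=4$ super Yang-Mills theory are described geometrically by the amplituhedron $\mathcal A_{n,k}^{(L)}$ [1,2]. A residue of the integrand corresponds to a boundary of this space, and a sequence of residues to a sequence of boundaries. For a positive geometry in the sense of [3], a maximal sequence ends on an oriented point, and the residue is $\pm1$.

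Dian, Heslop and Stewart [4] discovered that this fails at loop level. They found a residue $2$ at two loops and a boundary of weight $4$ at four loops. They traced these to *internal boundaries*, across which the orientation reverses, and introduced weighted positive geometries to describe them. They concluded that maximal residues can take arbitrary integer values.

The two-loop four-point boundaries have since been stratified in [5], while the one-loop MHV amplituhedron is an ordinary positive geometry [6]. Stalknecht [7] found a residue $2^{L-1}$ on the ladder cut at $L$ loops (an earlier count [8] gave $L!$). These results concern particular cuts or low loop orders. To our knowledge, no restriction on a general maximal residue was known.

Here we determine which integers occur. Our main result is the following.

> **(A)** For all $n,k,L$, every non-zero iterated boundary of $\mathcal A_{n,k}^{(L)}$ has constant weight $2^r$ for some $r\ge0$. In particular, every maximal residue is $0$ or $\pm2^r$. Every power of two occurs, already for $n=4$ as $L$ varies.

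Thus no sequence of residues gives $3$, $5$ or $6$ at any loop order. The proof gives a closed formula, equation (6), for the geometry of an arbitrary cut. We also obtain two results on the size of $r$.

> **(B)** For $1\le k\le n-5$ there is an iterated boundary of weight $2^L$. For $k=1$ and $n\ge6$ there is a maximal residue $\pm2^L$.
>
> **(C)** For $n=4$ and $L\ge2$, every maximal residue has absolute value at most $2^{2L-3}$.

By (B), internal boundaries do not need loop-loop inequalities. They are present at one loop.

The mechanism is visible in two dimensions. Near a corner $x=y=0$, suppose that each defining inequality is a monomial in $x,y$ times a non-vanishing factor. Such inequalities select zero, one, two or four quadrants, but never three. So the three-quadrant geometry with residue $3$, given as a toy example in [4], cannot arise in this way. To apply this idea to the amplituhedron we must show that its sign flip conditions, which describe a *union* of regions, can be replaced by simultaneous inequalities.

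Our statements about weights are unconditional. Our statements about residues apply to the canonical form in either of its usual definitions: the recursion of [4], or a sum of $d\log$ forms over a tiling with birational positive coordinates. We do not reprove the existence of that form. That BCFW cells tile the amplituhedron was shown at tree level in [9], at one loop in [10] and at all loops in [11].

The counting modulo 2 has a classical counterpart in real algebraic geometry. It is the fact, from Bröcker's theory of fans, that a basic semi-algebraic set meets a fan in a coset or not at all [12]. What we add is its oriented version for the weights of [4], and the application to the amplituhedron.

Section 2 gives a one-loop example. Section 3 computes all boundaries of a region defined by simultaneous inequalities, and section 4 shows that the amplituhedron is such a region. Section 5 studies which powers occur. Two technical arguments are given in the appendices.

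## 2 A one-loop cut with an internal boundary

We begin with an example, which we derive from the geometry in section 5.3. Consider the six-point NMHV one-loop integrand on the pole $\langle1245\rangle=0$. There it factorises into two four-point amplitudes. Write $X_a=(a\,a{+}1)$, $x_{ab}=\langle X_aX_b\rangle$ and $D_a=\langle ABX_a\rangle$. Dividing by the tree residue leaves two boxes,

$$
\frac{\langle AB\,d^2A\rangle\langle AB\,d^2B\rangle}{D_1D_4}\left(\frac{x_{13}x_{24}}{D_2D_3}+\frac{x_{15}x_{46}}{D_5D_6}\right). \tag{1}
$$

The lines $X_1$ and $X_4$ now meet. Choose a basis with $\langle e_1e_2e_3e_4\rangle=1$, $X_1=e_1\wedge e_2$ and $X_4=e_1\wedge e_3$, and set

$$
A=e_1+ue_3+se_4,\qquad B=e_2+\lambda e_3+xe_4,\qquad\text{so that}\quad D_4=s,\quad D_1=ux-\lambda s. \tag{2}
$$

Take residues at $s=0$, then $u=0$, then $x=0$. This puts the loop on the pencil $AB=X_1+\lambda X_4$, where

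$$
D_2=\lambda x_{24},\qquad D_3=x_{13},\qquad D_5=x_{15},\qquad D_6=\lambda x_{46}.
$$

Each term in brackets in (1) becomes $1/\lambda$, and the result is $\pm2\,d\lambda/\lambda$.

### Geometrical interpretation

Near the pencil, with $\lambda>0$, the geometry is $s>0$, $ux>\lambda s$. Its boundary $s=0$ is the pair of quadrants $ux>0$, one for each box. These induce opposite orientations on the two halves of the line $u=0$, so $x=0$ is an internal boundary.

At the step $u=0$, an inequality vanished to odd order and the weight did not change. At the step $x=0$, no inequality was left to distinguish the two sides, and the weight doubled. We now show that a non-zero boundary always arises in one of these two ways.

## 3 Basic geometries and their boundaries

### 3.1 Weighted geometries and flags

Let $X$ be an irreducible real variety of dimension $d$, with function field $K$. Following [4], a weighted geometry on $X$ is an integer weight $w$ together with an orientation $O$, both piecewise constant on a semi-algebraic decomposition, with $(w,O)\sim(-w,-O)$. Weighted geometries can be added. We identify two of them if they agree outside a proper subvariety, so the notion depends only on $K$.

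Given non-zero $f_1,\dots,f_m\in K$ and a non-zero rational top form $\omega$, write

$$
[f_1,\dots,f_m;\omega]
$$

for the geometry with orientation $\omega$, weight $1$ where all $f_i>0$, and weight $0$ elsewhere. We call such a geometry *basic*. It may be disconnected, and $\omega$ may change sign inside it. In dimension zero it is the integer $\operatorname{sign}\omega$ if all $f_i>0$, and $0$ otherwise.

Let $C$ be an irreducible divisor with local equation $t=0$. The boundary operator $\Pi_C$ of [4] adds the geometries induced on $C$ from its two sides. The side $t>0$ with orientation $dt\wedge\eta$ induces $\eta$, and so does the side $t<0$ with orientation $-dt\wedge\eta$. The operator $\Pi_C$ is linear.

A *flag* $F$ of length $j$ is a sequence $X=C_0,C_1,\dots,C_j$, where $C_i$ is an irreducible divisor in a normal variety birational to $C_{i-1}$. This includes ordinary sequences of boundaries, taken on normalisations, and also allows blow-ups. We assume that the real points of each $C_i$ are Zariski dense, since otherwise the boundary is zero.

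Write $\Pi_F$ for the composite boundary operator. A flag is *maximal* if $j=d$, in which case $\Pi_F$ gives an integer. For a weighted positive geometry, this integer is by definition the corresponding maximal residue [4].

### 3.2 External, internal or spurious

Consider a single divisor $C$. For a function $f$, let $v(f)$ be its order along $C$, and let $\bar f$ be the restriction of $t^{-v(f)}f$ to $C$. For a top form, let $v(\omega)$ be the integer for which $t^{-v(\omega)}\omega$ has a simple pole, and let $\bar\omega$ be its residue. Near a generic real point of $C$,

$$
f\simeq t^{v(f)}\bar f,\qquad \omega\simeq t^{v(\omega)}\frac{dt}{t}\wedge\bar\omega .
$$

Reading off the signs on the two sides gives

$$
\Pi_C[f_i;\omega]=[\bar f_i;\bar\omega]+(-1)^{v(\omega)}\big[(-1)^{v(f_i)}\bar f_i;\bar\omega\big]. \tag{3}
$$

There are three cases.

* **External.** Some order, say $v(f_1)$, is odd. The two terms have disjoint supports, distinguished by the sign of $\bar f_1$. Their sum is the basic geometry
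$$
\big[\bar f_1^{\,v(f_i)}\bar f_i\ \ (i\ge2)\,;\ \bar f_1^{\,v(\omega)}\bar\omega\big]. \tag{4}
$$
* **Internal.** All $v(f_i)$ and $v(\omega)$ are even. The sum is $2[\bar f_i;\bar\omega]$.
* **Spurious.** All $v(f_i)$ are even and $v(\omega)$ is odd. The sum is zero.

So a boundary component of a basic geometry is never partly internal and partly external. It is again basic, with weight $0$, $1$ or $2$.

The slidings of [4] are examples of (4). Several loop-loop brackets vanish together, their leading coefficients must have a common sign, and this sign enters the orientation.

### 3.3 The geometry of an arbitrary cut

Now take a flag of length $j$, with local equations $t_1,\dots,t_j$. Extracting orders and leading coefficients successively assigns to each function a vector $v(f)\in\mathbb Z^j$ and a function $\bar f$ on $C_j$. The same procedure gives $v(\omega)$ and $\bar\omega$. Iterating (3),

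$$
\Pi_F[f_i;\omega]=\sum_{\epsilon\in\mathbb F_2^j}(-1)^{\epsilon\cdot v(\omega)}\big[(-1)^{\epsilon\cdot v(f_i)}\bar f_i;\bar\omega\big]. \tag{5}
$$

Let $\Lambda\subset\mathbb F_2^j$ be the span of the $v(f_i)$ modulo 2. Let $\kappa^1,\dots,\kappa^p\in\mathbb F_2^m$ be a basis of the relations $\sum_i\kappa_iv(f_i)=0$, and write $\bar f^{\kappa}=\prod_i\bar f_i^{\,\kappa_i}$.

We claim that (5) vanishes if $v(\omega)\notin\Lambda$. If instead $v(\omega)=\sum_ie_iv(f_i)$ modulo 2, then

$$
\boxed{\ \Pi_F[f_i;\omega]=2^{r}\,\big[\bar f^{\kappa^1},\dots,\bar f^{\kappa^p};\ \bar f^{e}\,\bar\omega\big],\qquad r=j-\dim\Lambda.\ } \tag{6}
$$

To prove this, fix a generic real point of $C_j$ and write $\operatorname{sign}\bar f_i=(-1)^{\sigma_i}$. The term $\epsilon$ contributes at this point exactly when

$$
\epsilon\cdot v(f_i)=\sigma_i\pmod2\qquad\text{for all }i.
$$

This linear system is solvable exactly when $\kappa\cdot\sigma=0$ for every relation $\kappa$. These are the inequalities in (6). The solutions then form a coset of $\Lambda^\perp$, which has $2^r$ elements.

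If $v(\omega)\notin\Lambda$, the sign $(-1)^{\epsilon\cdot v(\omega)}$ takes both values equally often on this coset, and the sum vanishes. Otherwise the sign is constant and equals $(-1)^{e\cdot\sigma}$, which is the sign of $\bar f^e$. This proves the claim.

### 3.4 Tilings

In practice canonical forms are computed from tilings. Suppose that a basic geometry $\mathcal A$ is a disjoint sum of tiles $[\alpha_1,\dots,\alpha_d;\,d\log\alpha]$, where the $\alpha_i$ of each tile generate $K$ and $d\log\alpha=\bigwedge_id\alpha_i/\alpha_i$. Let $\Omega$ be the sum of the forms $d\log\alpha$. In appendix A we show that, for every maximal flag,

$$
\operatorname{Res}_F\,d\log\alpha=\det\big(v(\alpha_1),\dots,v(\alpha_d)\big)=\Pi_F[\alpha_i;d\log\alpha]\in\{0,\pm1\}. \tag{7}
$$

By linearity, $\operatorname{Res}_F\Omega=\Pi_F\mathcal A$. So (6) also computes the maximal residues of a form defined by a tiling.

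It follows that *tiles never cancel in a non-zero maximal residue*. As appendix A explains, the $2^r$ contributing terms of (5) are orthants at a point of a suitable blow-up. Each lies in exactly one tile, and all have the same sign. A tile containing $N$ of them therefore has weight $\pm N$, and (7) forces $N\le1$. Hence exactly $2^r$ tiles have a non-zero residue, all with the same sign.

## 4 The loop amplituhedron is basic

### 4.1 The sign flip definition

We use the definition of [13]. Let $Z_1,\dots,Z_n\in\mathbb R^{k+4}$ have positive ordered maximal minors, and set $Z_{a+n}=(-1)^{k-1}Z_a$. A point of $\mathcal A^{(L)}_{n,k}$ is a $k$-plane $Y$ together with 2-planes $\mathcal L_1,\dots,\mathcal L_L$ in $\mathbb R^{k+4}/Y$, such that

$$
\langle Y\,a\,a{+}1\,b\,b{+}1\rangle>0,\qquad\langle Y\mathcal L_i\,a\,a{+}1\rangle>0,\qquad\langle Y\mathcal L_i\mathcal L_j\rangle>0, \tag{8}
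$$

$$
\big(\langle Y123a\rangle\big)_{a=4}^n\ \text{has }k\text{ sign flips},\qquad\big(\langle Y\mathcal L_i1a\rangle\big)_{a=2}^n\ \text{has }k+2\text{ sign flips}. \tag{9}
$$

Brackets that vanish identically are omitted from (8).

Normalising $\langle Y1234\rangle=\langle Y\mathcal L_i12\rangle=1$ places the amplituhedron in an affine chart $\mathbb R^{4k+4L}$. There all brackets are polynomials, and the orientation is that of the flat measure. It remains to rewrite (9) as simultaneous inequalities.

### 4.2 Sign flips from a quadratic form

Both conditions in (9) are instances of the following situation. We have vectors $Z_1,\dots,Z_N\in\mathbb R^{m+2}$ with positive ordered maximal minors, and their images $z_a$ under a linear map to $\mathbb R^2$. Writing $[ab]=\det(z_a,z_b)$, we assume that $[a\,a{+}1]>0$ for $a<N$ and $[1a]\ne0$ for $a>1$.

For a linear function $\varphi$ with $\varphi(Z_1)=0$, define

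$$
h_a=\frac{\varphi(Z_a)}{[1a]},\qquad Q(\varphi)=-\sum_{a=2}^{N-1}\frac{[1a]\,[1\,a{+}1]}{[a\,a{+}1]}\,(h_{a+1}-h_a)^2. \tag{10}
$$

We claim that *the sequence $[12],\dots,[1N]$ has $m$ sign flips if and only if $Q$ is positive semi-definite*.

The form $Q$ is a version of the Maslov form of a sequence of lines [14]. The argument below is a discrete version of the count of tangent lines to a plane hedgehog [15]. We also use the theorem of Gantmacher and Krein: a non-zero linear function changes sign at most $q-1$ times along a positive configuration in $\mathbb R^q$ (see [16]). Applied modulo $Z_1$, it shows that our sequence has at most $m$ flips.

Suppose first that there are fewer than $m$ flips. The coefficients in (10) are positive at the flips and negative elsewhere. The space of $\varphi$ has dimension $m+1$, and the map $\varphi\mapsto(h_{a+1}-h_a)_a$ has a one-dimensional kernel. Its image therefore has dimension $m$, and contains a non-zero vector that vanishes at every flip. For this vector $Q<0$.

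Now suppose that there are $m$ flips, and set $z_{N+1}=(-1)^{m+1}z_1$. Then $[N\,N{+}1]>0$, and the path $z_1,\dots,z_{N+1}$ turns about the origin through the angle $(m+1)\pi$. Put $\varphi_a=\varphi(Z_a)$ and $\varphi_{N+1}=0$. Define a closed polygon $u_1,\dots,u_N\in\mathbb R^2$ by

$$
u_a\cdot z_a=\varphi_a,\qquad u_a\cdot z_{a+1}=\varphi_{a+1}.
$$

Its signed area is $Q/2$. To see this, choose coordinates with $z_1=(1,0)$, and write $z_a=[1a](\xi_a,1)$ and $u_a=(\sigma_a,\tau_a)$. For $2\le a\le N$, the edge from $u_{a-1}$ to $u_a$ lies on the line $\sigma\xi_a+\tau=h_a$. Also $\sigma_1=\sigma_N=0$. Hence

$$
\oint\sigma\,d\tau=\frac12\sum_{a=2}^{N-1}\sigma_a^2(\xi_{a+1}-\xi_a)=\frac12\sum_{a=2}^{N-1}\frac{(h_{a+1}-h_a)^2}{\xi_{a+1}-\xi_a}=\frac Q2 .
$$

It is therefore enough to show that the winding number $\nu$ of the polygon about a generic point $p$ is non-negative. Set $g_a=\varphi_a-p\cdot z_a$. The sequence $g_1,\dots,g_N$ has at most $m+1$ sign changes. Since $g_{N+1}=(-1)^{m+1}g_1$, parity gives the same bound for $g_1,\dots,g_{N+1}$.

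Now move a pair $(z,u)$ in alternating straight steps: $z$ from $z_a$ to $z_{a+1}$ with $u=u_a$ fixed, then $u$ from $u_a$ to $u_{a+1}$ with $z=z_{a+1}$ fixed. Here $u_{N+1}=u_1$. In total, the angle $\arg z-\arg(u-p)$ changes by $(m+1-2\nu)\pi$.

During a step of the second kind, $(u-p)\cdot z$ is a non-zero constant. During a step of the first kind, the angle increases and $(u-p)\cdot z$ runs linearly from $g_a$ to $g_{a+1}$. So the angle crosses $\pi/2+\pi\mathbb Z$ only upwards, once for each sign change of $g$. This gives $m+1-2\nu\le m+1$, so $\nu\ge0$, which proves the claim.

### 4.3 The weights of the amplituhedron

For each loop, apply the claim with $m=k+2$ and $[ab]=\langle Y\mathcal L_iab\rangle$. For the tree condition, apply it to $Z_3,\dots,Z_n$ modulo $Z_1,Z_2$, with $m=k$ and $[ab]=\langle Y12ab\rangle$. In both cases (8) supplies the positivity of consecutive brackets.

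The resulting quadratic forms have entries in $K$, so they can be diagonalised over $K$. Away from a hypersurface, such a form is positive semi-definite exactly when its diagonal entries that are not identically zero are all positive.

Adding these inequalities to (8) shows that $\mathcal A^{(L)}_{n,k}$ is basic. Formula (6) therefore applies to all its iterated boundaries. This proves (A), apart from the occurrence of every power, which we check next.

The same proof covers the negative geometries of [17], in which some loop-loop inequalities are reversed or dropped.

## 5 Which powers occur

### 5.1 Ladder cuts at four points

At four points we use the coordinates of [2,4]. With $a_{ij}=a_i-a_j$, and similarly for the other variables,

$$
\mathcal A^{(L)}_{4,0}=[a_i,b_i,c_i,d_i,D_{ij};\omega],\qquad D_{ij}=-a_{ij}d_{ij}-b_{ij}c_{ij}, \tag{11}
$$

where $\omega$ is the flat measure. The external boundaries $b_i=c_i=0$ lead to the ladder geometry studied in [7],

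$$
\mathcal R_L=[a_i,d_i,-a_{ij}d_{ij};\ d^La\,d^Ld].
$$

There are two ways of removing a loop.

* Take $a_L=0$ and then $1/d_L=0$. Both steps are external, and the result is $\pm\mathcal R_{L-1}$.
* For $L\ge2$, take $a_L=a_{L-1}$. By (4), this removes one inequality and multiplies the orientation by $\pm(d_L-d_{L-1})$. The boundary $d_L=d_{L-1}$ is then internal, and the result is $\pm2\mathcal R_{L-1}$.

Mixing the two gives $2^r$ for every $0\le r\le L-1$. The extreme values $1$ and $2^{L-1}$ are those found in [7]. This completes the proof of (A).

### 5.2 An upper bound at four points

Formula (6) alone gives $r\le4L$. To do better we use two vanishing statements, proved in appendix A. Suppose that $K=K'(x)$ with $x$ transcendental over $K'$, and that $[f_i';\omega']$ is a basic geometry for $K'$. Then, for every maximal flag,

$$
\Pi_F[f_i';\,dx\wedge\omega']=0, \tag{12}
$$

$$
\Pi_F[f_i',x;\,dx\wedge\omega']=0\qquad\text{if }v(x)\in\mathbb Q\cdot v(K'^{*}). \tag{13}
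$$

Fix a maximal flag on which (11) has weight $\pm2^r$. The map $v:K^*\to\mathbb Z^{4L}$ is a surjective valuation for the lexicographic order. Let $K_0$ be the field generated by the differences $a_{ij},b_{ij}$, and let $\Gamma_0=v(K_0^*)$. Over $K_0$, every inequality in (11) is affine-linear in the $2L+2$ variables $a_1,b_1,c_i,d_i$. (Linearity in the $c_i,d_i$ was already used in [2].)

Sort the defining functions, together with the constant $1$, by the class of their valuation modulo $\Gamma_0$. Choose representatives $f_0=1,f_1,\dots,f_q$. Any other defining function has the same valuation and leading coefficient as $\gamma f_i$, for some $i$ and some $\gamma\in K_0$. By (5) we may replace it by $\gamma f_i$. The weight is therefore that of

$$
[f_1,\dots,f_q,\gamma_1,\gamma_2,\dots;\omega],\qquad\gamma_l\in K_0. \tag{14}
$$

The functions $1,f_1,\dots,f_q$ are linearly independent over $K_0$, because the non-zero terms of a relation would have distinct valuations. So $f_1,\dots,f_q$ are part of an affine coordinate system over $K_0$.

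If $q<2L+2$, one coordinate is unconstrained, and the weight vanishes by (12). If the $v(f_i)$ are rationally dependent modulo $\Gamma_0$, it vanishes by (13). Hence $q=2L+2$, and every non-zero polynomial in the $f_i$ over $K_0$ has a unique term of least valuation. It follows that

$$
\mathbb Z^{4L}=\Gamma_0\oplus\bigoplus_{i=1}^{2L+2}\mathbb Z\,v(f_i). \tag{15}
$$

In particular $\dim\Lambda\ge2L+2$, so $r\le2L-2$.

Now let $L\ge2$, and suppose that $r=2L-2$. By (15), every $v(\gamma_l)$ is then even. The $\gamma_l$ thus have the same sign in every term of (5), and since the weight is non-zero we can drop them from (14).

The $f_i$ consist of exactly one $a_i$, exactly one $b_j$, and a set $G$ of $2L$ functions chosen from the $c_i,d_i,D_{ij}$. Let $\Delta\ne0$ be the determinant of the functions in $G$ with respect to $(c,d)$. To each member of $G$ we associate a function $\theta$ of $(a,b)$:

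$$
D_{ij}\mapsto b_{ij}/a_{ij},\qquad c_i\mapsto a_i,\qquad d_i\mapsto-b_i .
$$

This is the parallel redrawing correspondence of rigidity theory [18]. Under the variation $(\delta a,\delta b)=(c,-d)$, these functions change by $D_{ij}/a_{ij}^2$, $c_i$ and $d_i$ respectively. Their Jacobian is therefore $\pm\Delta/\prod a_{ij}^2$, where the product runs over the $D_{ij}$ in $G$. Hence

$$
\omega=\pm\Big(\frac{\prod a_{ij}}{\Delta}\Big)^2\bigwedge d\theta\wedge\bigwedge_{f\in G}df. \tag{16}
$$

For fixed $\theta$, the equations determining $(a,b)$ are linear, with determinant $\pm\Delta/\prod a_{ij}$. So the $\theta$ are birational coordinates on $(a,b)$-space.

The set $G$ contains some $c_l$ and some $d_{l'}$, because the $D_{ij}$ depend only on differences. By taking differences, we can trade the $\theta$ for $a_l$, $b_{l'}$ and $2L-2$ translation invariant coordinates $\theta'$, which generate $K_0$. We then shift $a_l,b_{l'}$ by elements of $K_0$ to obtain the $a_i,b_j$ appearing among the $f$'s. Both changes have Jacobian $\pm1$.

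By (16), our geometry is now $\pm[f_1,\dots,f_q;\ d\theta'\wedge df]$, with the $\theta'$ unconstrained. Its weight vanishes by (12), a contradiction. So $r\le2L-3$, which is (C).

In particular, the value $2$ found in [4] is the largest two-loop four-point residue along any flag.

### 5.3 A factorisation cut at arbitrary loop order

We now derive and extend the example of section 2. Let $1\le k\le n-5$, and take the external boundary $\langle Y1245\rangle=0$. Let $U$ be the part of this divisor in $Y$-space where the other tree conditions hold and $\langle Y1345\rangle<0$. Appendix B shows that $U$ has full dimension in the divisor. We work over generic points of $U$ and suppress $Y$ in brackets.

Consider the pencil $\mathcal L_\lambda=(12)+\lambda(45)$, and write $[ab]=\langle\mathcal L_\lambda ab\rangle$. For $\lambda<0$, the brackets $[23]=\lambda\langle2345\rangle$ and $[34]=\langle1234\rangle$ have opposite signs, so no nearby line is allowed. For $\lambda>0$,

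$$
[a\,a{+}1]=\langle12\,a\,a{+}1\rangle+\lambda\langle45\,a\,a{+}1\rangle>0\qquad(a\ne1,4),
$$

because no edge is adjacent to both $(12)$ and $(45)$ when $n\ge6$.

Next we check the loop sign flips. When all consecutive brackets are positive, the number of flips is the total turning angle divided by $\pi$, minus one. We may therefore use $Z_3$ in place of $Z_1$ as the reference, and count the flips of

$$
[3a]=\langle123a\rangle+\lambda\langle345a\rangle,\qquad a=4,\dots,n+2. \tag{17}
$$

For small $\lambda>0$, the entries up to $a=n$ have $k$ flips and end with sign $(-1)^k$. The last two entries are $(-1)^k\lambda\langle1345\rangle$ and $(-1)^k\lambda\langle2345\rangle$. They supply two more flips, making $k+2$.

This count holds for all $\lambda>0$. The entries $a=4,5,n+1,n+2$ never vanish. If another entry vanishes, its neighbours have opposite signs, by the identity

$$
[3a]\,[a{-}1\,a{+}1]=[3\,a{-}1]\,[a\,a{+}1]+[3\,a{+}1]\,[a{-}1\,a]. \tag{18}
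$$

So, near a generic $\mathcal L_\lambda$ with $\lambda>0$, the one-loop conditions reduce to $s>0$ and $ux>\lambda s$ in the coordinates (2). The boundaries $s=0$, $u=0$, $x=0$ give

$$
[s,\,ux-\lambda s;\ ds\,du\,dx\,d\lambda]\ \to\ [ux;\ du\,dx\,d\lambda]\ \to\ [1;\ x\,dx\,d\lambda]\ \to\ 2\,[1;\ d\lambda].
$$

At $L$ loops, apply these three steps to $\mathcal L_1$ with the other loops generic. On the pencil, the mutual inequalities become

$$
\langle\mathcal L_i12\rangle+\lambda\langle\mathcal L_i45\rangle>0,
$$

which already follow from the one-loop conditions on $\mathcal L_i$. The result is thus twice the product of the half-line $\lambda>0$ with the $(L-1)$-loop geometry. Repeating this for every loop gives, over $U$,

$$
\Pi_F\,\mathcal A^{(L)}_{n,k}=\pm2^L\ U\times(0,\infty)^L. \tag{19}
$$

By (A), the whole boundary has weight $2^L$.

For $k=1$, the tree amplituhedron is a cyclic polytope. Its facet on this divisor is the simplex $Y=c_1Z_1+c_2Z_2+c_4Z_4+c_5Z_5$ with $c_a>0$. There $\langle Y1345\rangle=-c_2\langle12345\rangle<0$, so $U$ is the entire facet. Taking $\lambda_i=0$ for each loop, followed by three faces of the simplex, gives the maximal residue $\pm2^L$. This proves (B). No blow-up is needed anywhere in this sequence.

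## 6 Conclusions

The weighted geometries that arise from the amplituhedron form a small class. Each iterated boundary is a basic geometry multiplied by a power of two, and each of its boundary components is wholly external, wholly internal or spurious. The absolute values of the non-zero maximal residues, taken over all $n,k,L$, are exactly $1,2,4,8,\dots$. Internal boundaries also appear earlier than previously observed: for $1\le k\le n-5$, they occur at one loop on a multi-particle factorisation channel.

We have not determined the largest residue at fixed loop order in general. At four points it lies between $2^{L-1}$ and $2^{2L-3}$, and these bounds agree only for $L=2$. We expect the lower value to be the true one. By (6), this amounts to showing that the orders of the inequalities (11) span a space of dimension at least $3L+1$ modulo 2, along every maximal flag of non-zero weight. It would also be interesting to know whether $2^L$ can be exceeded for any $n$ and $k$.

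## Appendix A: Weights of orthants and cylinders

Fix a maximal flag, and lift its local equations to $t_1,\dots,t_d\in K$, so that the $v(t_i)$ are the standard basis and $\bar t_i=1$. The map $v:K^*\to\mathbb Z^d$ is a valuation with residue field $\mathbb R$. If $\omega=g\,d\log t$, then $v(\omega)=v(g)$ and $\bar\omega=\bar g$.

**Orthants.** Take any finite list of functions that includes the $t_i$, the $f_i$ and $g$. By resolution of singularities [19], there is a smooth projective model on which all their zeros and poles lie in a simple normal crossing divisor. We may require this divisor to contain the complement of any prescribed dense open set.

At the centre of $v$ on this model, each listed function is a unit times a monomial in the local equations $x_j$ of the divisor. Units have valuation zero, and the $v(t_i)$ generate $\mathbb Z^d$. So there are $d$ local equations, and their valuations form a basis. The centre is therefore a point $p$, which is real because the residue field is $\mathbb R$. Order the $x_j$ so that $\det v(x_j)=1$. Then $d\log t=(1+O(x))\,d\log x$.

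The $2^d$ sign choices in (5) are exactly the signs of the listed functions in the $2^d$ orthants at $p$. Thus the weight is the sum of $\operatorname{sign}(\omega/d\log x)$ over the orthants contained in the region.

**A degree formula.** Let $T=\{|x_j|=\delta\}$ be a small torus in the complex points. It has one real point in each orthant. Include $\alpha_1,\dots,\alpha_d$ and $d\log\alpha/d\log t$ in the list, and suppose that the $\alpha_i$ are all real only at real points of $T$.

The map $(\alpha_i/|\alpha_i|):T\to(S^1)^d$ is homotopic to a monomial map, so its degree is $\det v(\alpha_i)$. The preimages of $(1,\dots,1)$ are the real points with all $\alpha_i>0$. The Jacobian at such a point is $d\log\alpha/d\log x$. Computing the degree from these preimages gives

$$
\Pi_F[\alpha_i;d\log\alpha]=\det v(\alpha_i). \tag{20}
$$

**Proof of (7).** If the $\alpha_i$ generate $K$, we may assume that the map $\alpha$ is injective off the divisor. It commutes with complex conjugation, so (20) applies. The residue of $d\log\alpha$ is the same determinant, by Laplace expansion at each step of the flag.

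If the determinant is non-zero, distinct monomials in the $\alpha_i$ have distinct valuations. The $v(\alpha_i)$ then generate $\mathbb Z^d$, so the determinant is $\pm1$. In this case $v$ is a monomial valuation in real coordinates, so complex flags give no further non-zero residues.

**Proof of (12) and (13).** Choose a smooth projective model $X'$ of $K'$ on which the $f_i'$ and $\omega'$ have simple normal crossings, and choose the model of $K$ to map to it. Let $y_1,\dots,y_{d-1}$ be adapted local coordinates at the image of $p$. Near that point, $[f_i';\omega']$ is a signed sum of orthants $[\pm y_j;d\log y]$.

Near $p$ and off the divisor, the functions $(x,y)$ separate points. So (20) applies to $(\pm x,\pm y_j)$, and for every choice of signs it gives the same integer $M=\det(v(x),v(y_j))$.

The form $dx$ has the orientation of $d\log x$ for $x>0$ and the opposite orientation for $x<0$. The two halves of the cylinder therefore have weights $cM$ and $-cM$, for the same integer $c$. Their sum vanishes, which is (12).

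Finally, $v(K'^*)$ has rank at most $d-1$, since functions with independent valuations are algebraically independent. So the hypothesis of (13) gives $M=0$.

## Appendix B: The factorisation boundary for general $k$

We show that the set $U$ of section 5.3 has full dimension in its divisor when $1\le k\le n-5$.

Choose a totally non-negative $k\times n$ matrix $C$ whose non-zero maximal minors $p_I$ are exactly those for which $3\notin I$ and $I$ meets $\{1,2,4,5\}$. These sets are the bases of a Schubert matroid with a zero column inserted, so such a matrix exists [20]. Put $Y_0=CZ$. By the Cauchy–Binet formula,

$$
\langle Y_0Z_J\rangle=\sum_Ip_I\,\langle Z_IZ_J\rangle .
$$

For $J=\{1,2,4,5\}$ every term vanishes. For any other $J=\{a,a{+}1,b,b{+}1\}$, all terms are non-negative. At least one is positive, because the complement of $J\cup\{3\}$ has at least $n-5\ge k$ elements, including one of $1,2,4,5$.

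For $J=(1,3,4,5)$, the contributing sets are $I=\{2\}\cup I'$ with $I'\subset\{6,\dots,n\}$, and each term is negative. So $\langle Y_01345\rangle<0$. In the same way $\langle Y_01235\rangle<0$. The first of these inequalities also shows that $Y_0$ meets the span of $Z_1,Z_2,Z_4,Z_5$ in only one dimension, so the divisor is smooth at $Y_0$.

It remains to count the tree sign flips. The entries $a=4,5,n$ of $\langle Y123a\rangle$ are non-zero at $Y_0$. Identity (18), with $[ab]=\langle Y12ab\rangle$, then shows that the number of flips is constant near $Y_0$. This number is $k$, because $Y_0$ is a limit of images of totally positive matrices, and these have $k$ flips [13]. Hence $U$ contains a neighbourhood of $Y_0$ in the divisor.
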